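\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,a4wide}

\title[Short conjugators for virtual braids]{Short conjugators and the conjugacy problem for virtual braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\mk}{\mathfrak m}

\begin{document}

\begin{abstract}
We show that, for any fixed number of strands, two conjugate virtual braids are related by a conjugating element of linearly bounded length. In particular the conjugacy problem is solvable in every virtual braid group.
\end{abstract}

\maketitle

\section{Introduction}

Virtual braids play the same role for Kauffman's virtual links \cite{Kauffman} as ordinary braids do for ordinary links, and conjugation is one of the moves in the virtual Markov theorem \cite{Kamada}. The \emph{conjugacy problem} asks for an algorithm deciding whether two given elements of the virtual braid group $VB_n$ are conjugate. For ordinary braids it was solved by Garside in 1969 \cite{Garside}. For virtual braids several solutions to the word problem are known \cite{GP,Cht1,BCP}, but to our knowledge the conjugacy problem has remained open for general $n$.

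Two approaches suggest themselves, and neither applies directly.

The first uses the fact that $VB_n$ is a finite extension of an Artin group $KB_n$, which is built by successive amalgamations from products of braid groups and affine braid groups. This is how the word problem was first solved \cite{GP}. However, solvability of the conjugacy problem passes neither to amalgams nor to finite extensions \cite{Miller,CM}.

The second is Garside theory, whose geometric developments solve the conjugacy problem in all Artin groups of FC type \cite{HO}. But $KB_n$ is not of FC type when $n\geqslant3$.

We follow instead an idea used by Calvez \cite{Calvez} for the Nielsen--Thurston classification of braids. He imports from mapping class groups the linear bound on conjugators due to Masur and Minsky \cite{MM}, and applies it to a bounded power of the input. A search for a conjugator can then be stopped at a prescribed point, and its failure proves that none exists. Our work consists in carrying such a bound through the amalgamations and through the finite extension. As in \cite{Calvez}, the resulting constant is not explicit. Thus we prove that an algorithm exists for each $n$, and we describe it up to the value of one integer.

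Write $|x|$ for the word length of a virtual braid $x$ in the standard generators.

\begin{thm}\label{main}
Let $n\geqslant2$. There is a constant $C(n)$ such that any two conjugate elements $x,y$ of $VB_n$ satisfy $x=wyw^{-1}$ for some $w$ with
$$|w|\leqslant C(n)\,(|x|+|y|).$$
Consequently the conjugacy problem in $VB_n$ is solvable. The same holds in every finite index subgroup of $VB_n$, such as the pure virtual braid group, with a constant depending on the subgroup.
\end{thm}

Section \ref{S:tools} collects the tools that we need, states a more general result on Artin groups and describes the algorithm. Section \ref{S:proofs} contains the proofs.

\section{The conjugacy problem and parabolic subgroups}\label{S:tools}

\subsection{Reminders on virtual braids and Artin groups}

The group $VB_n$ has generators $\sigma_i,\tau_i$ for $1\leqslant i<n$. The $\sigma_i$ satisfy the braid relations and the $\tau_i$ satisfy the Coxeter relations of the symmetric group $\mathfrak S_n$. In addition, $\sigma_i\tau_j=\tau_j\sigma_i$ if $|i-j|\geqslant2$, and $\tau_i\tau_j\sigma_i=\sigma_j\tau_i\tau_j$ if $|i-j|=1$.

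Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m_{st}\in\{2,3,\infty\}$. Its Artin group $A$ is generated by $S$, with the relation $st=ts$ when $m_{st}=2$ and the relation $sts=tst$ when $m_{st}=3$. A subset of $S$ is a \emph{clique} if it contains no pair with $m_{st}=\infty$.

\begin{defi}
The graph $\Gamma$ is \emph{unbranched} if, in each clique, the edges labelled $3$ form a disjoint union of paths and cycles. An isolated vertex counts as a path.
\end{defi}

This property passes to induced subgraphs. It is relevant because of the following description, due to Rabenda and to Bardakov and Bellingeri.

\begin{prop}\cite{BB,GP}\label{P:KB}
We have $VB_n=KB_n\rtimes\mathfrak S_n$, where $KB_n$ is an Artin group with generators $\delta_{ij}$, $1\leqslant i\neq j\leqslant n$, and $\mathfrak S_n$ permutes the indices. The label of $\{\delta_{ij},\delta_{kl}\}$ is $2$ and the label of $\{\delta_{ij},\delta_{jk}\}$ is $3$, distinct letters standing for distinct indices. All other labels are $\infty$.
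\end{prop}

View $\delta_{ij}$ as an arrow from $i$ to $j$. Two arrows of a clique never share their tail or their head, and are never opposite. Hence the graph of $KB_n$ is unbranched.

We give $A$ the word metric $d$ associated to $S$, and write $|z|=d(1,z)$. The group $G=A\rtimes\Aut(\Gamma)$ acts on $A$ by isometries, by the rule $(p\varphi)\cdot z=p\,\varphi(z)$. For $x\in G$ we put $|x|=|x\cdot1|$.

For $X\subset S$, the subgroup $A_X$ generated by $X$ is the Artin group of the induced subgraph $\Gamma_X$, and $A_X\cap A_Y=A_{X\cap Y}$ \cite{vdL}. A \emph{residue} of \emph{type} $X$ and \emph{rank} $\#X$ is a coset $R=uA_X$. Its \emph{norm} $\|R\|$ is the least length of one of its elements. Its stabilizer in $A$ is the \emph{parabolic subgroup} $P_R=uA_Xu^{-1}$. The group $G$ permutes the residues. If residues $R,R'$ of types $X,Y$ meet, then $R\cap R'$ is a residue of type $X\cap Y$, with stabilizer $P_R\cap P_{R'}$. In particular, two residues of the same type are equal or disjoint.

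Let $W$ be the Coxeter group of $\Gamma$ and let $X\subset S$. Given a word $s_1^{\epsilon_1}\cdots s_\ell^{\epsilon_\ell}$, let $w_i$ be the shortest element of the coset $W_Xs_1\cdots s_i$, and put $t_i=w_{i-1}s_iw_{i-1}^{-1}\in W$. Replace the $i$th letter by $t_i^{\epsilon_i}$ if $t_i\in X$, and delete it otherwise.

\begin{thm}\cite{CP,BP}\label{T:retraction}
This rule induces a well-defined map $\pi_X\colon A\to A_X$.
\end{thm}

The following properties can be read off the rule:
\begin{itemize}
\item $\pi_X$ is $1$-Lipschitz, $\pi_X(1)=1$, and $\pi_X(pz)=p\,\pi_X(z)$ for $p\in A_X$;
\item $\pi_X(A_Y)\subset A_{X\cap Y}$;
\item $\varphi\circ\pi_X=\pi_{\varphi(X)}\circ\varphi$ for $\varphi\in\Aut(\Gamma)$.
\end{itemize}
Therefore each residue $R=uA_X$ has a $1$-Lipschitz retraction $\pi_R(z)=u\,\pi_X(u^{-1}z)$, independent of $u\in R$, and
\begin{equation}\label{E:equivariant}
\pi_{xR}(x\cdot z)=x\cdot\pi_R(z)\qquad\text{for all }x\in G.
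\end{equation}
It also follows that $A_X$ is isometrically embedded in $A$.

A pair with $m_{st}=\infty$ splits $A$ as the amalgam of $A_{S\setminus\{s\}}$ and $A_{S\setminus\{t\}}$ over $A_{S\setminus\{s,t\}}$. We call the associated Bass--Serre trees the \emph{trees of $A$}. Their vertices and edges are residues of these three types. If $B\subset A$ is connected in the Cayley graph, the vertices and edges which meet $B$ form a subtree $T(B)$. When $B$ is a ball of radius $L$ around $1$, they all have norm at most $L$. If the type of a residue $R$ contains $s$ and $t$, then $T(R)$ is a copy of the corresponding tree of $P_R$.

Finally, the \emph{clique complex} $\mathcal D$ is the cube complex whose vertices are the residues of clique type, and whose cubes are the intervals for inclusion. It is CAT(0) \cite{GP,CMW}, and $G$ acts on it preserving inclusion.

\subsection{Previous works}

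The word problem in $VB_n$ was solved by Godelle and Paris \cite{GP}, and other solutions appear in \cite{Cht1,BCP}. Chterental \cite{Cht2} gave one which runs in polynomial time. For a survey of bounds on conjugators in other groups, see \cite{BRS}.

Our proof depends on intersections of parabolic subgroups. These are known to be parabolic in spherical type \cite{CGGW} and in affine type $\tilde A$ \cite{Haettel}, and the use of trees to reduce such questions to cliques appears in \cite{MPV}. A recent preprint \cite{OpenAI} establishes this property for all Artin groups. We do not use these results, because we need a quantitative statement (Proposition \ref{P:pairs}) which we prove directly.

What we do use are the following theorems on the mapping class group $\Mod(\Sigma)$ of a sphere with marked points, equipped with a word metric. The first was proved by Masur and Minsky \cite{MM} for pseudo-Anosov classes, and by Tao in general.

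\begin{thm}\cite{Tao}\label{T:Tao}
There is a constant $c$ such that conjugate elements $x,y\in\Mod(\Sigma)$ always admit a conjugator of length at most $c(|x|+|y|)$.
\end{thm}

\begin{thm}{\rm(\cite{RSY}, Theorem 1.1)}\label{T:RSY}
There is a constant $c$ such that the centralizer of each $x\in\Mod(\Sigma)$ is generated by elements of length at most $c(|x|+1)$.
\end{thm}

Fix a complete marking $\mk$ of $\Sigma$. For an essential subsurface $\Omega$, which may be an annulus but not a pair of pants, let $d_\Omega$ denote the diameter of the union of the subsurface projections of its two arguments. Put $[t]_\kappa=t$ if $t\geqslant\kappa$, and $[t]_\kappa=0$ otherwise.

\begin{thm}{\rm(\cite{MM}, Theorem 6.12)}\label{T:distance}
There is $\kappa_0$ such that, for each $\kappa\geqslant\kappa_0$, there is $c$ with
$$c^{-1}|h|-c\ \leqslant\ \sum_\Omega\,[d_\Omega(\mk,h\mk)]_\kappa\ \leqslant\ c|h|+c\qquad\text{for all }h\in\Mod(\Sigma).$$
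\end{thm}

\subsection{Our algorithm}

Theorem \ref{main} is a consequence of the following result. Even for $KB_n$ alone, our induction forces us to allow graph automorphisms.

\begin{thm}\label{T:general}
Let $\Gamma$ be unbranched and let $N$ be a finite index subgroup of $A$. There is a constant $C$ with the following property. If $x,y\in G$ and $g\in A$ satisfy $x=gyg^{-1}$, then there is $g'\in gN$ with
$$x=g'yg'^{-1}\qquad\text{and}\qquad|g'|\leqslant C(|x|+|y|+1).$$
\end{thm}

The main step towards it concerns pairs of residues.

\begin{prop}\label{P:pairs}
Let $\Gamma$ be unbranched. There is a constant $C$ such that the following hold for all $L\geqslant1$ and all residues $R,R'$ of norm at most $L$.
\begin{itemize}
\item[(1)] $P_R\cap P_{R'}=P_Q$ for some residue $Q$ with $\|Q\|\leqslant CL$.
\item[(2)] If $g\in A$ and both $gR$ and $gR'$ have norm at most $L$, then there is $g'\in A$ with $g'R=gR$, $g'R'=gR'$ and $|g'|\leqslant CL$.
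\end{itemize}
\end{prop}

Granting Theorem \ref{main}, the algorithm is very simple. Its input consists of two words $x,y$ in the generators of $VB_n$, of total length $L$.
\begin{itemize}
\item[1.] List the words $w$ of length at most $C(n)L$.
\item[2.] For each of them, decide whether $wyw^{-1}x^{-1}$ is trivial. If it is, return $w$ and stop.
\item[3.] Return ``not conjugate''.
\end{itemize}
Using \cite{Cht2} in Step 2, it runs in time $2^{O(L)}$, and the conjugacy problem in $VB_n$ belongs to NP. For a finite index subgroup, one keeps in Step 1 only the words which lie in the subgroup.

\section{Proofs of our results}\label{S:proofs}

From now on $\Gamma$ is unbranched, and $L\geqslant1$ bounds the lengths and norms of the data. An element or a residue is \emph{short} if its length or norm is at most $CL$, where $C$ depends only on $\Gamma$ and $N$. Shortness survives a bounded number of operations, and we will point out why the number is bounded when this is not obvious. To work \emph{inside} a short residue of type $X$, we identify it with $A_X$ by means of one of its shortest elements.

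We start with some consequences of Theorem \ref{T:retraction}. The argument for (b) is modelled on \cite{BP}, and the element $\nu$ in (c) is a ribbon in the sense of \cite{Paris}.

\begin{lem}\label{L:basic}
\begin{itemize}
\item[(a)] If $R$ and $R'$ meet, then $\|R\cap R'\|\leqslant2\|R\|+\|R'\|$. Three residues which meet pairwise have a common element.
\item[(b)] If $P_Q\subset P_R$, then $\pi_R(Q)$ is a residue contained in $R$, with the same rank and stabilizer as $Q$, and of norm at most $2\|R\|+\|Q\|$. In particular, either $P_Q=P_R$ or $Q$ has smaller rank than $R$.
\item[(c)] If $g\in G$ and $gA_Yg^{-1}=A_X$, then $g=q\nu$, where $q\in A_X$, $|q|\leqslant|g|$, $\pi_X(\nu\cdot1)=1$, and conjugation by $\nu$ induces a graph isomorphism $\Gamma_Y\to\Gamma_X$.
\end{itemize}
\end{lem}

\begin{proof}
We always have $|\pi_R(z)|\leqslant2\|R\|+|z|$, and $\pi_R(R')\subset R\cap R'$ when $R$ meets $R'$. This gives the inequality in (a). If $R,R',R''$ meet pairwise and $z\in R'\cap R''$, then $\pi_R(z)$ lies in all three.

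For (b), write $Q=uA_Y$ and $q=\pi_R(u)$. By \eqref{E:equivariant}, $\pi_R(Q)=P_Q\,q$. For $s\in Y$, the element $\pi_R(us)=(usu^{-1})q$ is distinct from $q$ and at distance at most $1$ from it. So $usu^{-1}=q\beta(s)^{\pm1}q^{-1}$ with $\beta(s)$ in the type of $R$. Exponent sums show that the sign is positive, so $\beta$ is injective. Thus $P_Q=qA_{\beta(Y)}q^{-1}$ and $\pi_R(Q)=qA_{\beta(Y)}$.

For (c), apply the same argument to $Q=g\cdot A_Y$, $R=A_X$ and $u=g\cdot1$. With $q=\pi_X(g\cdot1)$, the element $\nu=q^{-1}g$ conjugates $Y$ bijectively onto $X$. This isomorphism of Artin groups descends to the Coxeter groups, so it preserves the labels.
\end{proof}

We next recall the topological description of $A$ when $\Gamma$ is a cycle with $k\geqslant3$ vertices \cite{KP,CC}. Let $\Sigma$ be the Riemann sphere, marked at the $k$th roots of unity and at the two \emph{poles} $0,\infty$. Then $G$ is the finite index subgroup of $\Mod(\Sigma)$ which preserves $\{0,\infty\}$. The generators $s\in S$ are the half-twists between consecutive roots of unity, and $\Aut(\Gamma)$ is generated by $z\mapsto e^{2\pi i/k}z$ and $z\mapsto1/z$.

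A \emph{meridian} is an isotopy class of simple arc from $0$ to $\infty$ which avoids the other marked points. A \emph{system} is a set of pairwise disjoint meridians. A non-empty system cuts $\Sigma$ into discs, called \emph{lunes}. The system is \emph{full} if each lune contains exactly one marked point. The standard full system $\mu$ consists of the rays $\gamma_s$, $s\in S$, where $\gamma_s$ separates the two points exchanged by $s$.

The group $G$ acts transitively on full systems, and the stabilizer of $\mu$ is $\Aut(\Gamma)$. Hence $u\mapsto u\mu$ is a bijection from $A$ to the set of full systems. For $X\neq S$, the group $A_X$ is the product of the braid groups of the lunes of $\{\gamma_s: s\notin X\}$, and it acts transitively on the full systems which contain this one. Therefore
$$uA_X\longmapsto\{u\gamma_s:s\notin X\}$$
is a $G$-equivariant, inclusion-reversing bijection between residues and systems. Two residues meet if and only if their systems do not cross.

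Let $c_0$ be a large constant depending only on $k$. A family of meridians and essential curves is \emph{controlled} if there are short $u_1,u_2\in A$ such that
$$d_\Omega(\mk,\alpha)\leqslant d_\Omega(\mk,u_1\mk)+d_\Omega(\mk,u_2\mk)+c_0$$
whenever a member $\alpha$ of the family cuts $\Omega$, that is, has non-empty projection to $\Omega$. A family consisting of standard meridians and of \emph{round} curves, which surround consecutive roots of unity in the standard way, is controlled. So is $\gamma\cup\gamma'$, when $\gamma$ and $\gamma'$ are the systems of two short residues. We may add to $\gamma\cup\gamma'$ any meridian or curve $\alpha$ which is disjoint from it and lies in a regular neighbourhood of it. Indeed, a subsurface cut by $\alpha$ is cut by a member of $\gamma\cup\gamma'$, and disjoint objects have uniformly close projections.

The next lemma is an application of the method of \cite{MM,Tao}.

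\begin{lem}\label{L:MM}
Let $\Gamma$ be a cycle, let $\mathcal A$ be a finite family of meridians and curves containing at least one meridian, and let $h\in A$. If $\mathcal A$ and $h\mathcal A$ are controlled, there is a short $h'\in A$ with $h'\alpha=h\alpha$ for all $\alpha\in\mathcal A$.
\end{lem}

\begin{proof}
Let $\Sigma'$ be the subsurface filled by $h\mathcal A$. A subsurface cut by no member of $h\mathcal A$ lies in a component of $\Sigma\setminus\Sigma'$, or is an annulus around a component of $\partial\Sigma'$. On each of these disjoint domains, $\mk$ and $h\mk$ induce markings which have the same projections as they do, up to a uniform error \cite{MM,BM}. The group generated by the Dehn twists of a domain acts cocompactly on its markings, and there are finitely many topological types of domains.

Correcting first in the non-annular domains and then in the annuli, we find a product $c$ of Dehn twists about curves disjoint from $h\mathcal A$ with the following property. For $h'=ch$, the distance $d_\Omega(\mk,h'\mk)$ is uniformly bounded over all $\Omega$ cut by no member of $h\mathcal A$. Moreover $c$ fixes each member of $h\mathcal A$, and $c\in A$ because it is supported in the complement of a meridian.

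If $\Omega$ is cut by $h\alpha=h'\alpha$ for some $\alpha\in\mathcal A$, then
$$d_\Omega(\mk,h'\mk)\leqslant d_\Omega(\mk,h\alpha)+d_{h'^{-1}\Omega}(\alpha,\mk).$$
Let $u_1,u_2$ control $h\mathcal A$ and let $u_3,u_4$ control $\mathcal A$. For $\kappa$ large enough, it follows that for every $\Omega$ the term $[d_\Omega(\mk,h'\mk)]_\kappa$ is at most a constant times
$$\sum_{i=1,2}[d_\Omega(\mk,u_i\mk)]_{\kappa_0}+\sum_{i=3,4}[d_{h'^{-1}\Omega}(\mk,u_i\mk)]_{\kappa_0}.$$
Summing over $\Omega$ and using both inequalities of Theorem \ref{T:distance}, we see that $h'$ is short.
\end{proof}

We return to a general unbranched graph. Two residues $R,R'$ are \emph{close} if $T(R)$ meets $T(R')$ in every tree of $A$. This is automatic when $S$ is a clique. A residue is \emph{linking} if it meets both $R$ and $R'$. By Lemma \ref{L:basic}(a), if two linking residues meet, their intersection is linking.

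\begin{lem}\label{L:close}
Let $R,R'$ be close short residues, of types $X$ and $Y$, and put $K=P_R\cap P_{R'}$.
\begin{itemize}
\item[(i)] If $F,F'$ are linking, then $hF$ meets $F'$ for some $h\in K$.
\item[(ii)] There are a short $z\in A$ and subsets $U\subset E\subset S$ such that $V=zA_E$ is a minimal linking residue and $K\cap P_V=zA_Uz^{-1}$.
\item[(iii)] Let $V=zA_E$ be any minimal linking residue. Let $Z$ be the set of all $s\in(X\cap Y)\setminus E$ such that $m_{st}=2$ for every $t\in E$. Then $K=(K\cap P_V)\cdot zA_Zz^{-1}$.
\item[(iv)] If $g\in A$ and $gR,gR'$ are short, then $g'R=gR$ and $g'R'=gR'$ for some short $g'\in A$.
\end{itemize}
\end{lem}

\begin{proof}
In (iii), the group $zA_Zz^{-1}$ commutes with $P_V$ and does not depend on the choice of $z\in V$. Choosing $z$ in $R$, and then in $R'$, shows that it lies in $K$. So only one inclusion needs proof. Note also that, by (i), the minimal linking residues form a single $K$-orbit.

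\emph{Cycles.} Let $\gamma,\gamma'$ be the systems of $R,R'$. If both are empty, all the statements are trivial, so assume that $\gamma\neq\emptyset$. Statement (iv) is Lemma \ref{L:MM} applied to $\gamma\cup\gamma'$.

Represent $\gamma$ and $\gamma'$ by hyperbolic geodesics. Together with the poles they form a connected graph, whose complementary regions are open discs. An element of $K$ fixes each oriented meridian of $\gamma\cup\gamma'$. By the Alexander method \cite{FM}, $K$ is therefore the product of the braid groups of the regions.

A region has at most one corner at each pole. Otherwise it would contain a simple loop based at that pole, with meridians starting on both of its sides, and these could not all reach the other pole. Call a region a \emph{channel} if it is incident to both poles, and an \emph{island} otherwise. A channel has two sides, which give two meridians (possibly isotopic) when pushed slightly inwards. Every meridian which does not cross $\gamma\cup\gamma'$ can be isotoped into a channel.

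The linking residues correspond to the systems which do not cross $\gamma\cup\gamma'$. Given two such systems, we can use the braid group of each channel to make the first disjoint from the second. This proves (i).

Let $\mathcal A$ consist of $\gamma$, the sides of the channels, and the boundary curves of the islands which contain at least two marked points. This family is controlled and its members are pairwise disjoint. We can choose a full system $h\mu$ which contains the meridians of $\mathcal A$ and for which the curves of $\mathcal A$ are round. Then $h^{-1}\mathcal A$ is controlled. Lemma \ref{L:MM} gives a short $z$ such that $z\mu$ has the same two properties. The meridians of $z\mu$ which do not cross $\gamma\cup\gamma'$ form a system $\delta$. It is maximal in each channel, so it defines a minimal linking residue $V=zA_E$. A non-trivial braid of a channel moves $\delta$. Hence $K\cap P_V$ is the product of the braid groups of the islands, and this has the form $zA_Uz^{-1}$. This proves (ii).

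For (iii), let $\delta$ be the system of any minimal linking residue $zA_E$. It is maximal in each channel, so each marked point of a channel is alone in its lune of $\delta$. The braid group of a channel is generated by the half-twists $zsz^{-1}$ for which $z\gamma_s\in\delta$ separates two consecutive marked points of the channel. Such a meridian belongs to neither $\gamma$ nor $\gamma'$, so $s\in(X\cap Y)\setminus E$. Both adjacent lunes of $\delta$ contain a single marked point, so neither neighbour of $s$ in the cycle lies in $E$. Thus $s\in Z$. The braid groups of the islands lie in $P_V$, and (iii) follows.

\emph{Cliques.} If $\Gamma$ is a path, embed it in a cycle with two more vertices. In the larger group the residue $A$ is linking and is preserved by $K$. By (i) it contains all minimal linking residues. It also contains every element carrying one of its residues to another. So the four statements follow from those for the cycle. For a general clique, $A$ is a direct product of groups of these two kinds, residues are products, and we argue in each factor.

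\emph{The general case.} We use induction on $\#S$, assuming that $S$ is not a clique.

If $F$ is linking, then $R\cap F$ and $R'\cap F$ are close inside $F$. Indeed, in any tree the subtrees $T(F),T(R),T(R')$ meet pairwise, so they share a vertex $v$, and $F\cap v$ is linking. The stabilizer of the pair $(R\cap F,R'\cap F)$ is $K\cap P_F$. So the induction hypothesis applies inside every proper linking residue. The same observation shows that minimal linking residues have clique type.

Fix a tree of $A$ and put $O=T(R)\cap T(R')$. This is a non-empty $K$-invariant subtree, consisting of the linking vertices and edges.

For (i), choose vertices $v\in T(F)\cap O$ and $v'\in T(F')\cap O$, and follow the path in $O$ from $v$ to $v'$. By induction inside $v$, an element of $K$ moves $F\cap v$ so that it meets the first edge of the path. The translate of $F$ then meets the next vertex. Continuing in this way, we obtain a translate which meets $v'$. A last application inside $v'$ makes it meet $F'\cap v'$.

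For (ii), let $B$ be a ball around $1$, of radius $\max(\|R\|,\|R'\|)$. The subtree $T(B)$ meets $T(R)$ and $T(R')$, hence it meets $O$. So $O$ has a short vertex $v$. The residues $R\cap v$ and $R'\cap v$ are short, and we apply induction inside $v$.

For (iii), note that $V$ has clique type, so it lies in a vertex of $O$. If $O$ is a single vertex, then $K$ fixes it and we conclude by induction. Otherwise, by (i) and the minimality of $V$, some edge $e$ of $O$ contains $V$. Let $v,v'$ be its ends. By (i) inside $v$, the group $K\cap P_v$ acts transitively on the edges of $O$ at $v$, and similarly for $v'$. Hence the subgroup generated by $K\cap P_v$ and $K\cap P_{v'}$ acts transitively on the edges of $O$. It contains the stabilizer of $e$ in $K$, so it equals $K$. By induction, both generating subgroups lie in $(K\cap P_V)\cdot zA_Zz^{-1}$.

For (iv), use (ii) to find short minimal linking residues $V$ for $(R,R')$ and $\tilde V$ for $(gR,gR')$. By (i) we can modify $g$, without changing $gR$ or $gR'$, so that $gV=\tilde V$. After a translation by a short element we may assume that $\tilde V=V$. By induction inside $V$, a short element $g'$ agrees with $g$ on $R\cap V$ and on $R'\cap V$. Then $g'R$ and $gR$ meet and have the same type, so they are equal. The same holds for $R'$.
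\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pairs}]
If $R$ and $R'$ are close, Lemma \ref{L:close} gives $P_R\cap P_{R'}=zA_{U\cup Z}z^{-1}$ with $z$ short, and it also gives (2). For the other pairs we use induction on $\#S$.

Choose a tree in which $T(R)$ and $T(R')$ are disjoint, and let $v_0,e_1,v_1,\ldots,e_\ell,v_\ell$ be the shortest path from the first to the second. It lies in $T(B)$, where $B$ is the ball of radius $L$ around $1$. So the residues
$$F_0=R\cap v_0,\qquad F_i=e_i\ \ (1\leqslant i\leqslant\ell),\qquad F_{\ell+1}=R'\cap v_\ell$$
have norm at most $3L$. Both $F_i$ and $F_{i+1}$ are contained in $v_i$. Put $K_i=P_{F_0}\cap\cdots\cap P_{F_i}$. Since $P_R\cap P_{R'}$ fixes the path, it equals $K_{\ell+1}$. Call $i$ a \emph{drop} if $K_{i+1}\neq K_i$.

We claim that each $K_i$ is the stabilizer of a short residue. This is clear for $i=0$. Suppose that $K_i=P_Q$. If $i$ is not a drop, we keep $Q$. If $i$ is a drop, then by Lemma \ref{L:basic}(b) the residue $Q_i=\pi_{F_i}(Q)$ is short, lies in $v_i$ and has stabilizer $K_i$. We then apply (1) inside $v_i$ to $Q_i$ and $F_{i+1}$. Each drop lowers the rank, by Lemma \ref{L:basic}(b). So the constant changes at most $\#S$ times, however large $\ell$ is. This proves the claim and (1).

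For (2), the residues $\tilde F_i=gF_i$ form the chain associated to $(gR,gR')$, so they are short. After translating them by a short element, we may assume that $\tilde F_0=F_0$. If the two chains differ, let $i+1$ be the first index where they do. Then $g\in K_i\setminus K_{i+1}$, so $i$ is a drop and $g$ stabilizes $v_i$. Apply (2) inside $v_i$ to the pair $(Q_i,F_{i+1})$. This gives a short $h\in K_i$ with $hF_{i+1}=\tilde F_{i+1}$. Replace $g$ by $h^{-1}g$ and each $\tilde F_j$ by $h^{-1}\tilde F_j$. The chains now agree up to index $i+1$.

After at most $\#S$ such corrections the chains coincide. The product $g'$ of the translations used is short, and it agrees with the original $g$ on $F_0$ and $F_{\ell+1}$. Hence it agrees with it on $R$ and $R'$.
\end{proof}

By Proposition \ref{P:pairs}(1) and Lemma \ref{L:basic}(b), every $a\in A$ lies in a smallest parabolic subgroup, its \emph{parabolic closure}. Any element of $G$ which commutes with $a$ normalizes this subgroup.

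We now turn to conjugacy. In Theorem \ref{T:general} we may replace $N$ by a smaller subgroup, so we assume that $N$ is normal in $G$. We begin with cliques. The passage from the sphere to the braid group in the next proof is taken from \cite{Calvez}.

\begin{lem}\label{L:clique}
Theorem \ref{T:general} holds when $S$ is a clique.
\end{lem}

\begin{proof}
Let $M$ be a finite index subgroup of $\Mod(\Sigma)$, and suppose that $x=gyg^{-1}$ in $\Mod(\Sigma)$. We first show that $gM$ contains a short conjugator. Theorem \ref{T:Tao} provides a short conjugator $h$. The cosets $hM$ and $gM$ lie in the same orbit of the centralizer of $x$, acting on the finite set $\Mod(\Sigma)/M$. So $chM=gM$, where $c$ is a product of fewer than $[\Mod(\Sigma):M]$ of the generators from Theorem \ref{T:RSY} and their inverses. The element $ch$ is a short conjugator. Taking $M=N$, this settles the case of a cycle.

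Suppose that $\Gamma$ is a path, so that $A$ is the braid group $B_k$. The case $k=2$ is trivial. For $k\geqslant3$, the non-trivial graph automorphism is conjugation by the half-twist $\Delta$. Replacing it by $\Delta$ in $x$ and $y$, we may assume that $x,y\in B_k$. The quotient $B_k/\langle\Delta^2\rangle$ has finite index in the mapping class group of the sphere with $k+1$ marked points. Apply the first paragraph to the image of $N$, and take a short lift $g'$ of the resulting conjugator. Then $g'yg'^{-1}=x\Delta^{2j}$, and $j=0$ by comparing exponent sums. Since some fixed power of $\Delta^2$ lies in $N$, multiplying $g'$ by a bounded power of $\Delta^2$ puts it in $gN$.

In general $A=A_1\times\cdots\times A_\ell$, and we may assume that $N$ is a product of subgroups $N_i\subset A_i$. Write $x=p\varphi$ and $y=p'\varphi$. Treating the orbits of $\varphi$ separately, we may assume that $\varphi(A_i)=A_{i+1}$, with indices modulo $\ell$. In coordinates, the equation $x=gyg^{-1}$ reads
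$$g_{i+1}=p_{i+1}\,\varphi(g_i)\,p'^{-1}_{i+1}.$$
So its solutions correspond bijectively to the elements $g_1\in A_1$ which conjugate the action of $y^\ell$ on $A_1$ to that of $x^\ell$. A short solution in $g_1N_1$ gives a short solution in $gN$.
\end{proof}

\begin{lem}\label{L:invariant}
Let $S$ be a clique. Suppose that $x\in G$ normalizes a parabolic subgroup $K$, and that $x^r\in K$ for some $r\geqslant1$. Then $x$ stabilizes a residue $R$ with $P_R=K$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a cycle. We may assume that $K\neq A$. Then $K$ is the product of the braid groups of some disjoint discs which avoid the poles. Their boundaries are exactly the curves whose Dehn twists are central elements of $K$, so $x$ permutes the discs. Collapse each disc to a marked point. The class induced by $x$ has finite order, so it is realized by a M\"obius transformation preserving $\{0,\infty\}$ \cite{FM}. In a suitable coordinate this is a rotation $z\mapsto\zeta z$ or the involution $z\mapsto1/z$.

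After a small equivariant perturbation, the marked points other than the poles have distinct arguments. The rays which bisect the angles between consecutive ones form an invariant system. View it in $\Sigma$. It is invariant under $x$, and each of its lunes contains one of the discs or one other marked point. Its residue is the required one.

If $\Gamma$ is a path, embed it in a cycle with two more vertices, to which its automorphisms extend. We obtain an invariant residue $R$ in the larger group. Its retraction to $A$ has stabilizer $K$ by Lemma \ref{L:basic}(b), and is invariant by \eqref{E:equivariant}.

For a product, take one factor in each orbit of $x$, choose there a residue invariant under the first return of $x$, and use $x$ to transport it to the other factors.
\end{proof}

Put $r=[G:N]$, so that $x^r\in N\subset A$ for every $x\in G$. We call $x$ \emph{elliptic} if $x^r$ fixes a vertex in every tree of $A$. Elliptic elements can be brought cheaply into a standard form.

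\begin{lem}\label{L:elliptic}
Let $x\in G$ be short and elliptic. Then $x$ is conjugate, by a short element of $A$, to an element $p\varphi$ such that, for some clique $X$, we have $p\in A_X$, $\varphi(X)=X$, and the parabolic closure of $(p\varphi)^r$ is $A_X$.
\end{lem}

\begin{proof}
Put $a=x^r$. We first find a short residue $V_0$ of clique type which is stabilized by $a$. If $S$ is not a clique, choose a tree and a vertex $o$ containing $1$. The midpoint of $[o,ao]$ is a vertex fixed by $a$, of norm at most $|a|$. Inside this vertex, $a$ still has a fixed point in every tree, since these trees are invariant subtrees of the trees of $A$. After at most $\#S$ such steps we reach $V_0$.

Next we find a short residue of clique type which is stabilized by $x$. The vertices $x^jV_0$, $0\leqslant j<r$, form a finite $x$-invariant subset of $\mathcal D$. Their cubical convex hull is an $x$-invariant CAT(0) subcomplex, so it contains a point fixed by $x$ \cite{BH}. Hence $x$ preserves a cube of the hull, and fixes the smallest vertex $V$ of this cube. Let $J$ be the type of $V$.

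To see that $V$ is short, join $1$ to each $x^jV_0$ by a shortest path in the Cayley graph. These paths give a connected subgraph $\mathcal B$ of $\mathcal D$ which contains all the $x^jV_0$, and whose vertices are uniformly short. For $s\notin J$, let $V_s$ be the residue of type $S\setminus\{s\}$ containing $V$. We claim that $V_s$ contains a vertex of $\mathcal B$.

Follow a geodesic edge path from $V$ to $V_0$. Its vertices are contained in $V_s$ until it first crosses an edge which adds $s$ to the type. If this never happens, then $V_0\subset V_s$. Otherwise, the hyperplane dual to that edge separates $V$ from $V_0$. As $V$ lies in the convex hull of the $x^jV_0$, some $x^jV_0$ lies on the same side as $V$. So the hyperplane is dual to an edge of $\mathcal B$. Now the smaller ends of all edges dual to this hyperplane lie in one residue of type $S\setminus\{s\}$, because this holds for opposite edges of a square. This proves the claim. Thus $V=\bigcap_{s\notin J}V_s$ is short, by Lemma \ref{L:basic}(a).

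After a short conjugation we have $V=A_J$. The parabolic closure $K$ of $a$ is normalized by $x$. It is contained in $A_J$, and it is a parabolic subgroup of $A_J$ by Lemma \ref{L:basic}(b). By Lemma \ref{L:invariant}, $x$ stabilizes a residue $R\subset A_J$ with $P_R=K$. Let $X$ be its type.

We do not know that $R$ is short. However, for $q=\pi_R(1)$, equation \eqref{E:equivariant} gives
$$d(q,x\cdot q)=d\bigl(\pi_R(1),\pi_R(x\cdot1)\bigr)\leqslant|x|.$$
So $q^{-1}xq$ is short. It stabilizes $q^{-1}R=A_X$, so it has the required form $p\varphi$. Since $q\in A_J$, Lemma \ref{L:clique} applied to $\Gamma_J$ replaces $q$ by a short conjugator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
We use induction on $\#S$, with $L=|x|+|y|+1$. By Lemma \ref{L:clique} we may assume that $S$ is not a clique. We are free to conjugate $x$ or $y$ by a short element of $A$, changing $g$ accordingly. As $N$ is normal, a solution of the new problem gives a solution of the original one.

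\emph{First case: $x$ is elliptic.} Then so is $y$. By Lemma \ref{L:elliptic} we may assume that $x=p\varphi$ and $y=p'\varphi$, with $p\in A_X$ and $p'\in A_Y$. Here $X$ and $Y$ are $\varphi$-invariant cliques, and $A_X$, $A_Y$ are the parabolic closures of $x^r$, $y^r$. Thus $gA_Yg^{-1}=A_X$.

Write $g=q\nu$ as in Lemma \ref{L:basic}(c), and let $\beta\colon A_Y\to A_X$ be the isomorphism induced by $\nu$. The equation $gy=xg$ becomes
$$q\,\beta(p')\,\nu=p\,\varphi(q)\,\varphi(\nu).$$
We have $\pi_X(\nu)=1$, and hence $\pi_X(\varphi(\nu))=1$. Applying $\pi_X$ splits the equation into two:
\begin{equation}\label{E:split}
q\,\beta(p')=p\,\varphi(q)\qquad\text{and}\qquad\varphi(\nu)=\nu.
\end{equation}

The second condition involves neither $p$ nor $p'$. There are only finitely many possibilities for $X$, $Y$, $\varphi$, $\beta$ and the coset $\nu N$. For each possibility which occurs, fix once and for all an element $\nu_0\in\nu N$ which is fixed by $\varphi$ and induces $\beta$. The length of $\nu_0$ is bounded in terms of $\Gamma$ and $N$.

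The first condition says that $q$ conjugates $\beta(p')\varphi$ to $p\varphi$ in $A_X\rtimes\Aut(\Gamma_X)$. Since $|\beta(p')|=|p'|$, Lemma \ref{L:clique} gives a short solution $q_0\in q(N\cap A_X)$. The pair $(q_0,\nu_0)$ satisfies \eqref{E:split}. So $g'=q_0\nu_0$ is a short element of $gN$ which conjugates $y$ to $x$.

\emph{Second case: $a=x^r$ is hyperbolic on some tree.} The element $g$ carries the axis of $b=y^r$ to the axis of $a$. Let $o$ be a vertex containing $1$. The segment $[o,ao]$ contains a fundamental domain for the axis of $a$, and its edges have norm at most $|a|$. Similarly, the axis of $b$ has a short edge $e$. Multiplying $g$ on the left by a power of $a$ changes neither the equation nor the coset $gN$. So we may assume that $R=ge$ is short. Conjugating $y$ by a short element which carries $e$ to $R$, we reach the following situation:
\begin{itemize}
\item[$(*)$] $x=gyg^{-1}$ and $g\in P_R$, where $x,y,R$ are short and $R$ has rank less than $\#S$.
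\end{itemize}

In this situation $g(yR)=xgR=xR$, so $g$ carries the pair $(R,yR)$ to $(R,xR)$. By Proposition \ref{P:pairs}(2), a short $h\in P_R$ does the same. Replace $y$ by $hyh^{-1}$ and $g$ by $gh^{-1}$. Then $yR=xR$ and $g\in P_R\cap P_{xR}$. By Proposition \ref{P:pairs}(1), this intersection is $P_Q$ for a short residue $Q$. If $P_Q\neq P_R$, then $(*)$ holds with $Q$ in place of $R$, and $Q$ has smaller rank. We repeat the argument.

After at most $\#S$ rounds we have $(*)$, together with $yR=xR$ and $P_R\subset P_{xR}$. The residues $R$ and $xR$ have the same rank, so $P_R=P_{xR}$. Thus $x$ normalizes $P_R$. Moreover $x^{-1}y$ lies in $A$ and stabilizes $R$, so it lies in $P_R$.

After a last short conjugation, $R=A_X$ with $X\neq S$. By Lemma \ref{L:basic}(c), $x=p\nu$, where $p\in A_X$ is short and $\nu$ acts on $A_X$ as an automorphism $\psi$ of $\Gamma_X$. Then $y=p'\nu$ with $p'\in A_X$ short. An element of $A_X$ conjugates $y$ to $x$ if and only if it conjugates $p'\psi$ to $p\psi$ in $A_X\rtimes\Aut(\Gamma_X)$. Since $g\in A_X$, the induction hypothesis for $\Gamma_X$ and $N\cap A_X$ completes the proof.
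\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be a finite index subgroup of $VB_n$, possibly $VB_n$ itself. Choose a finite index normal subgroup $N$ of $VB_n$ contained in $H\cap KB_n$. Suppose that $x=wyw^{-1}$ with $x,y,w\in H$. By Proposition \ref{P:KB} we can write $w=g\omega$ with $g\in KB_n$ and $\omega\in\mathfrak S_n$. Put $y'=\omega y\omega^{-1}$.

The elements $x$ and $y'$ have the same image in $\mathfrak S_n$. Hence an element of $KB_n$ conjugates $y'$ to $x$ in $VB_n$ if and only if it does so for their images in $KB_n\rtimes\Aut(\Gamma)$. Theorem \ref{T:general} gives such an element $g'\in gN$, of length linear in $|x|+|y|+1$. Here we use that the word metrics of a group and of a finite index subgroup are comparable. Then $w'=g'\omega$ lies in $wN\subset H$ and conjugates $y$ to $x$. The additive constant can be absorbed, since we may take $w'=1$ when $x=y=1$.

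The word problem in $VB_n$ is solvable \cite{GP}, and so is membership in $H$. Therefore the algorithm of Section \ref{S:tools} is correct.
\end{proof}

We close with three things that our argument does not provide.
\begin{itemize}
\item[(i)] It gives no value for $C(n)$, and hence no single algorithm for all $n$. For this one would need effective constants in the surface estimates used above, and a bound on the finitely many elements $\nu_0$ chosen in the elliptic case.
\item[(ii)] It gives no polynomial bound on the running time. The algorithm searches a ball of linear radius, and we know of no analogue of cyclic sliding which would lead directly to the conjugator, as it does in \cite{Calvez}.
\item[(iii)] It does not cover Coxeter graphs with other kinds of cliques. The shape of the cliques enters only in Lemmas \ref{L:close}, \ref{L:clique} and \ref{L:invariant}, so these are the statements that one would have to extend.
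\end{itemize}

The case of three strands is much simpler than the general one. The group $KB_3$ is the free product of two Artin groups of type $\tilde A_2$, generated by $\delta_{12},\delta_{23},\delta_{31}$ and by $\delta_{21},\delta_{13},\delta_{32}$. The associated tree has trivial edge stabilizers. From four strands on, distinct maximal cliques overlap, and a conjugator has to be followed through the parabolic subgroups that they share. This is the role of Proposition \ref{P:pairs}.

\end{document}
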